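\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil #1 \right\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\title{Powers of Hamiltonian cycles with a growing exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Seymour's conjecture is asymptotically true for every $k=o(n)$: if each vertex of an $n$-vertex graph $G$ has at most $(1-o(1))n/(k+1)$ non-neighbors, then $G$ contains the $k$-th power of a Hamiltonian cycle.
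\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ contains the \emph{$k$-th power of a Hamiltonian cycle} if its vertices can be ordered cyclically so that any two of them at distance at most $k$ in the ordering are adjacent. In 1974, Seymour \cite{Sey} proposed the following generalization of Dirac's theorem (the case $k=1$) and of P\'osa's conjecture (the case $k=2$).

\begin{conjecture}[Seymour]\label{con:seymour}
For all $k\ge 1$ and $n\ge 3$, every graph $G$ on $n$ vertices with $\delta(G)\ge \left(1-\frac{1}{k+1}\right)n$ contains the $k$-th power of a Hamiltonian cycle.
\end{conjecture}

The conjecture would strengthen the Hajnal--Szemer\'edi theorem \cite{HS} on perfect $K_{k+1}$-tilings, which holds however large $k$ is compared with $n$. Koml\'os, S\'ark\"ozy, and Szemer\'edi \cite{KSS} proved Conjecture~\ref{con:seymour} for $n\ge n_0(k)$, where $n_0(k)$ comes from the regularity lemma. For $k=2$, Levitt, S\'ark\"ozy, and Szemer\'edi \cite{LSS} found a proof without regularity, and Ch\^au, DeBiasio, and Kierstead \cite{CDK} showed that $n\ge 2\times 10^8$ suffices. Among later extensions, DeBiasio, Martin, and Molla \cite{DMM} treated multipartite graphs, and Wang and Wei \cite{WW} recently found spanning blow-ups of powers of cycles with clusters of logarithmic size. In all of these results on cycles, the exponent is fixed.

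When $k$ grows with $n$, an error term of the form $\eps n$ in the minimum degree would force $G$ to be complete. The quantity to be estimated is instead $n-\delta(G)$, which according to Seymour may be as large as $n/(k+1)$. The bounds that we know of for general $k$ come from packing theorems, which use only the fact that the $k$-th power of a cycle has maximum degree at most $2k$. The theorem of Sauer and Spencer \cite{SS} allows $n-\delta(G)$ to be about $n/(4k)$, and that of Kaul, Kostochka, and Yu \cite{KKY} allows about $3n/(10k)$ when $k$ and $n/k$ are large. Even the sharp packing bound proposed by Bollob\'as and Eldridge \cite{BE} and by Catlin \cite{Cat} gives only $(n+1)/(2k+1)$, about half of the conjectured value.

Our main result determines the threshold asymptotically for all $k=o(n)$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there exists $C$ such that the following holds for all $k\ge 1$ and all $n\ge Ck$. If $G$ is a graph on $n$ vertices with
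\[
 \delta(G)\ge \left(1-\frac{1-\eps}{k+1}\right)n,
\]
then $G$ contains the $k$-th power of a Hamiltonian cycle.
\end{theorem}

The point is that $C$ does not depend on $k$. When $k$ is linear in $n$, a separate argument gives an explicit error term. In the next statement, Conjecture~\ref{con:seymour} predicts that $k+1\le n/m$ is enough.

\begin{theorem}\label{thm:linear}
For every integer $m\ge 9$ there exists $n_0$ such that if $G$ is a graph on $n\ge n_0$ vertices with $\delta(G)\ge n-m$, and
\[
 1\le k\le \frac{n}{m+4\sqrt{m\log m}},
\]
then $G$ contains the $k$-th power of a Hamiltonian cycle.
\end{theorem}

Both theorems are asymptotically best possible. Indeed, if we delete from $K_n$ all edges within a set of $\floor{n/(k+1)}+1$ vertices, then every cyclic ordering places two of these vertices at distance at most $k$. We do not prove the exact form of Conjecture~\ref{con:seymour}; see Section~\ref{sec:conclusion}.

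By taking complements, Theorem~\ref{thm:main} also gives the asymptotically optimal bound in terms of the maximum degree for the cyclic separation (or cyclic antibandwidth) problem of Leung, Vornberger, and Witthoff \cite{LVW}. Every $n$-vertex graph of maximum degree $\Delta\ge C$ has a cyclic ordering in which adjacent vertices are at distance at least $\floor{(1-\eps)n/(\Delta+1)}$, whereas a graph containing $K_{\Delta+1}$ allows at most $n/(\Delta+1)$.

\section{Observations, definitions and tools}

We work in the complement $H$ of $G$. From now on, edges, neighbors and degrees refer to $H$, and $N[v]$ is the set consisting of $v$ and its neighbors. Thus $|N[v]|\le n-\delta(G)$ for every $v$. Logarithms are natural. A hypothesis $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$.

Until the end of Section~\ref{sec:cov}, the parameters $b$, $d$ and $L$ are positive integers, and
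\begin{equation}\label{eq:parameters}
 0<\gamma\le \frac1{40},\qquad r=\ceiling{\gamma^{-2}},\qquad \ell=r(2r-1).
\end{equation}

\begin{definition}[Chain]
A \emph{chain} is a sequence $B_1,\dots,B_t$ of $t\ge 2r$ pairwise disjoint independent sets, called \emph{blocks}, such that each block has at least $b$ vertices and there is no edge between $B_i$ and $B_j$ whenever $|i-j|<r$. It is \emph{closed} if the last condition also holds when the distance between $i$ and $j$ is measured modulo $t$. It is \emph{properly terminated} if each of its first $r$ blocks and last $r$ blocks has exactly $b$ vertices.
\end{definition}

\begin{definition}[Sparse]
A set $U\subseteq V(H)$ is \emph{$d$-sparse} if $|N[v]\cap U|\le d$ for every $v\in V(H)$.
\end{definition}

\begin{observation}\label{obs:chain}
If $(r-1)b\ge k$ and some closed chain covers $V(H)$, then $G$ contains the $k$-th power of a Hamiltonian cycle.
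\end{observation}

\begin{proof}
List the vertices block by block. Two vertices at cyclic distance at most $k$ have at most $k-1$ vertices, and hence at most $r-2$ whole blocks, between them. So they are not adjacent in $H$.
\end{proof}

Since blocks have no maximum size, absorption is simple.

\begin{observation}[Absorbing]\label{obs:absorb}
Consider a closed chain, let $Z$ be the set of vertices that it does not cover, and mark some blocks which are pairwise at cyclic distance at least $r$. Say that a marked block $B$ \emph{accepts} $v\in Z$ if $v$ has no neighbor in any block at cyclic distance less than $r$ from $B$, including $B$ itself. If every $v\in Z$ is accepted by at least $|N[v]\cap Z|$ marked blocks, then some closed chain covers $V(H)$.
\end{observation}

\begin{proof}
Take the vertices of $Z$ in turn, and add each one to a marked block that accepts it and has not yet received one of its neighbors.
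\end{proof}

We use three standard probabilistic results. The first is a form of Bernstein's inequality \cite[Theorem 2.8.1]{Ver}. It applies to variables which are bounded by a constant plus a binomial variable of bounded mean, because a binomial variable $R$ satisfies $\E e^{R}\le e^{2\E R}$.

\begin{theorem}[Bernstein's inequality]\label{thm:bernstein}
For all $A,\alpha>0$ there exists $c>0$ such that if $X$ is the sum of $M$ independent random variables $X_i$ with $\E e^{|X_i|}\le A$, then $\Prob(|X-\E X|\ge \alpha M)\le 2e^{-cM}$.
\end{theorem}

\begin{theorem}[Efron--Stein inequality, see {\cite[Theorem 3.1]{BLM}}]\label{thm:ES}
Let $X$ be a bounded function of finitely many independent random variables $\xi(z)$, and let $X_z$ be its value after $\xi(z)$ is replaced by an independent copy. Then $\Var X\le \frac12\sum_z\E (X-X_z)^2$.
\end{theorem}

\begin{theorem}[Local lemma, see {\cite[Chapter 5]{AS}}]\label{thm:LLL}
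Suppose that each event in a finite family has probability at most $p$ and is mutually independent of a set of all but at most $g$ of the other events. If $ep(g+1)\le 1$, then with positive probability none of the events occurs.
\end{theorem}

\section{Overview of the proof}

By \cite{KSS}, we may assume that $k$ is large. We take $b\approx k/r$, so that a closed chain resembles the $(r-1)$-st power of a cycle whose vertices are blocks. The gain is that $r$ is now a constant. The difficulty is that only an exponentially small proportion (in $b$) of the pairs of blocks need be compatible, so no minimum degree theorem applies to the blocks.

To connect chains, we adapt the idea behind the connecting lemma of DeBiasio, Martin, and Molla \cite[Lemma 4.1]{DMM}, who trace their argument to Jamshed \cite{Jam} and Herdade \cite{Her}. They fix a vertex, build a connection of lower power among the vertices compatible with it, and interleave that vertex with the connection. A vertex used repeatedly imposes its constraints only once. A counting argument then shows that its occurrences can be replaced by different vertices. We do the same with whole blocks, and carry out the replacement by Jensen's inequality, as in Erd\H{o}s's supersaturation argument \cite{Erd}. The proportion of valid connections is then at least $e^{-O(b)}$. On the other hand, the proportion of sequences with more than $\gamma b$ repetitions is $(k/n)^{\Omega(b)}$. Both are exponential in $b$, so it is enough for $n/k$ to be a large constant.

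To cover the vertices, we use the semi-random method of R\"odl \cite{Rod}. We grow a short chain at random, correcting the probabilities so that all vertices are equally likely to be chosen; this is the device of equalizing coin flips (see \cite{MR}). We remove many such chains at once, so that every neighborhood shrinks at the right rate. Chakraborti and Tran \cite{CT} control degrees in a similar way when packing independent transversals. After a bounded number of rounds, the uncovered set is so sparse that the chains from the first round can absorb it.

In Section~\ref{sec:lems} we state the two main lemmas and deduce Theorem~\ref{thm:main}. The lemmas are proved in Sections~\ref{sec:con} and~\ref{sec:cov}, and Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear}.

\section{Statement of the principal lemmas}\label{sec:lems}

\begin{lemma}[Connecting lemma]\label{lem:connecting}
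Suppose that $\frac1b,\frac1d\ll\gamma$, and let $U$ be a $d$-sparse set with $|U|\ge (1+4\gamma)rbd$. Let $\cA$ and $\cA'$ be properly terminated chains which avoid $U$ and are either vertex disjoint or equal. Then there is a sequence $\cQ$ of $\ell$ disjoint $b$-subsets of $U$ such that $\cA\cQ\cA'$ is a chain in the first case, and $\cA\cQ$ is a closed chain in the second.
\end{lemma}

\begin{lemma}[Covering lemma]\label{lem:covering}
Suppose that $\frac1b,\frac1d\ll\frac1L\ll\gamma$, and set
\[
 \lambda=\frac{1-2\gamma}{rL^3},\qquad \eta=L^{-1/3},\qquad M=\ceiling{d/L^4}.
\]
Let $\Delta(H)\le d^2$, and let $U$ be a $d$-sparse set with $|U|\ge(1+5\gamma)rbd$. Then there is a family $\cF$ of at most $M$ vertex disjoint properly terminated chains in $U$, covering a set $W$, such that
\begin{enumerate}[label=(C\arabic*)]
 \item\label{C1} $|W|\le (1+\eta)\lambda|U|$;
 \item\label{C2} $U\setminus W$ is $\floor{(1-(1-\eta)\lambda)d}$-sparse; and
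 \item\label{C3} for every $v\in V(H)$, at least $M/L$ chains in $\cF$ have no neighbor of $v$ in their first $2r-1$ blocks.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le 1/2$. Let $\gamma=\eps/20$, define $r$ and $\ell$ by \eqref{eq:parameters}, and choose
\[
 \frac1C\ll\frac1{k_0}\ll\frac1L\ll\gamma.
\]
By \cite{KSS}, Conjecture~\ref{con:seymour} holds whenever $k<k_0$ and $n\ge C$, so suppose that $k\ge k_0$. Set
\[
 b=\ceiling{\frac{k}{r-1}}\qquad\text{and}\qquad D=\floor{\frac{(1-\eps)n}{k+1}}.
\]
Then $V(H)$ is $D$-sparse, $b\ge k_0/r$, and $D\ge C/5$. Since $rb\le(1+\gamma)k$, we have
\begin{equation}\label{eq:start}
 n\ge(1+\eps)kD\ge(1+10\gamma)rbD.
\end{equation}

Let $\lambda$ and $\eta$ be as in Lemma~\ref{lem:covering}, and let $T=\ceiling{L^{1/6}/\lambda}$. Define $d_0=D$ and $d_{j+1}=\floor{(1-(1-\eta)\lambda)d_j}$. For $j\le T$ we have $d_j\ge 2^{-T}D\ge\sqrt D$, so $d_j$ is large enough for both lemmas and $\Delta(H)\le d_j^2$. Moreover,
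\begin{equation}\label{eq:dT}
 d_T\le e^{-\lambda T/2}D\le e^{-L^{1/6}/2}D\le D/L^5.
\end{equation}

We construct sets $V(H)=U_0\supseteq\dots\supseteq U_T$ such that $U_j$ is $d_j$-sparse and
\begin{equation}\label{eq:ratio}
 \frac{|U_j|}{d_j}\ge(1-4\eta\lambda)^j\,\frac nD.
\end{equation}
We also construct properly terminated chains $\cA_1,\dots,\cA_T$, each extending the previous one, such that $\cA_j$ covers exactly $V(H)\setminus U_j$. As $4\eta\lambda T\le 8L^{-1/6}\le\gamma$, inequalities \eqref{eq:start} and \eqref{eq:ratio} imply that
\begin{equation}\label{eq:room}
 |U_j|\ge(1+5\gamma)rbd_j.
\end{equation}

Suppose that $j<T$ and that $U_j$ has been constructed. Apply Lemma~\ref{lem:covering} to $U_j$ with $d=d_j$, obtaining a family $\cF_j$, which is nonempty by \ref{C3}. Using Lemma~\ref{lem:connecting} in the unused part of $U_j$, append the members of $\cF_j$ to $\cA_j$ one at a time. (When $j=0$, start with a member of $\cF_0$.) The number of vertices in these connections is at most
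\[
 \ceiling{\frac{d_j}{L^4}}\ell b\le\frac{2d_j}{L^4}\cdot 2r^2\cdot\frac{|U_j|}{rd_j}\le\eta\lambda|U_j|.
\]
So by \ref{C1} and \eqref{eq:room}, the unused part of $U_j$ always has at least
\[
 (1-(1+2\eta)\lambda)|U_j|\ge(1+4\gamma)rbd_j
\]
vertices, and every application of Lemma~\ref{lem:connecting} is justified. Let $\cA_{j+1}$ be the resulting chain and $U_{j+1}$ the set of uncovered vertices. By \ref{C2}, $U_{j+1}$ is $d_{j+1}$-sparse, and \eqref{eq:ratio} is maintained because
\[
 \frac{1-(1+2\eta)\lambda}{1-(1-\eta)\lambda}\ge1-4\eta\lambda.
\]

Finally, apply Lemma~\ref{lem:connecting} in $U_T$ to extend $\cA_T$ to a closed chain, and let $Z\subseteq U_T$ be the set of uncovered vertices. Mark the $r$-th block of each member of $\cF_0$. By \ref{C3} and \eqref{eq:dT}, every $v\in Z$ is accepted by at least $D/L^5\ge d_T\ge|N[v]\cap Z|$ marked blocks. The theorem now follows from Observations~\ref{obs:absorb} and~\ref{obs:chain}.
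\end{proof}

\section{Proof of the Connecting Lemma (Lemma~\ref{lem:connecting})}\label{sec:con}

\begin{proof}[Proof of Lemma~\ref{lem:connecting}]
Let $a=b+\ceiling{\gamma b}$, so that $a\le(1+2\gamma)b$. Place $\ell$ empty \emph{positions} between $\cA$ and $\cA'$, and label them in lexicographic order by the pairs $(i,j)\in[2r-1]\times[r]$. Two distinct terms of the resulting sequence are \emph{close} if their distance in it is less than $r$. The positions close to $(i,j)$ are those of the form
\begin{equation}\label{eq:close}
 (i-1,j')\text{ with }j'>j,\qquad (i,j')\text{ with }j'\ne j,\qquad (i+1,j')\text{ with }j'<j.
\end{equation}

We will fill each position with a tuple from $U^a$, allowing repeated vertices for the moment. A filling is \emph{valid} if no entry at any position is adjacent to an entry at the same position, to an entry at a close position, or to a vertex in a close block of $\cA$ or $\cA'$.

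Call $(i,j)$ a \emph{left position} if $i+j\le r$, a \emph{right position} if $i+j\ge 2r+1$, and a \emph{$j$-hub} otherwise. For each $j\in[r]$ there are exactly $r$ $j$-hubs, and no two of them are close. Reversing the order of the positions interchanges the left and right positions. The first hub is $(1,r)$ and the last is $(2r-1,1)$, so no hub is close to a block of $\cA$ or $\cA'$. No left position is close to a block of $\cA'$ or, by \eqref{eq:close}, to a right position.

For $0\le s\le r$, consider the following random filling. For each $j>s$, all of the $j$-hubs share a single tuple. Every other position has a tuple of its own, and all of these tuples are chosen independently and uniformly from $U^a$. Let $\pi_s$ be the probability that this filling is valid.

\begin{claim}\label{clm:greedy}
$\pi_0\ge(\gamma/2)^{a\ell}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:greedy}]
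Reveal the $r$ shared tuples first, then the left positions from left to right, and then the right positions from right to left. We show that each tuple is constrained by at most $r$ objects which are earlier tuples or blocks of $\cA$ or $\cA'$. This is clear for the shared tuples, so by symmetry it suffices to consider a left position $(i,j)$.

It is constrained by the $r-1$ terms immediately before it, and by the close hubs after it. The positions $(i+1,j')$ with $j'<j$ are left positions, so these hubs are the positions $(i,j')$ with $j'\ge r+1-i$. If $j'\ge r+2-i$, then $(i-1,j')$ is also a $j'$-hub, and it is one of the $r-1$ terms already counted. Thus only $(i,r+1-i)$ contributes a further tuple, for a total of at most $r$.

Now reveal each tuple one entry at a time. Counting the earlier entries of its own tuple, each entry must avoid the neighbors of at most $(r+1)a$ known vertices. Since $U$ is $d$-sparse, this excludes at most
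\[
 (r+1)ad\le(1+\gamma^2)(1+2\gamma)rbd\le(1+3\gamma)rbd\le(1-\gamma/2)|U|
\]
vertices of $U$. There are at most $a\ell$ entries, and the claim follows.
\end{proof}

\begin{claim}\label{clm:jensen}
$\pi_s\ge\pi_{s-1}^{\,r}$ for every $s\in[r]$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:jensen}]
Condition on the tuples at all positions other than the $s$-hubs. These have the same distribution in the two random fillings. Let $\rho$ be the proportion of tuples $w\in U^a$ for which placing $w$ at every $s$-hub gives a valid filling, so that $\pi_{s-1}=\E\rho$. No two $s$-hubs are close, so placing any $r$ such tuples at the $r$ $s$-hubs also gives a valid filling. By Jensen's inequality, $\pi_s\ge\E(\rho^r)\ge\pi_{s-1}^{\,r}$.
\end{proof}

The two claims give $\pi_r\ge\beta^a$, where $\beta=(\gamma/2)^{\ell r^r}$ depends only on $\gamma$. In the filling which defines $\pi_r$, all $a\ell$ entries are independent. Call an entry a \emph{repeat} if it equals an earlier entry. Given the earlier entries, this happens with probability at most $a\ell/|U|\le2\ell/d$. As $a-b\ge\gamma a/2$, the probability that there are at least $a-b$ repeats is at most
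\[
 2^{a\ell}\left(\frac{2\ell}{d}\right)^{a-b}\le\left(2^{\ell}\left(\frac{2\ell}d\right)^{\gamma/2}\right)^a<\beta^a,
\]
where the last inequality uses only that $\frac1d\ll\gamma$. Hence some valid filling has fewer than $a-b$ repeats. Delete the repeats and keep $b$ of the remaining entries at each position. The resulting sets form the required sequence $\cQ$.
\end{proof}

\section{Proof of the Covering Lemma (Lemma~\ref{lem:covering})}\label{sec:cov}

Throughout this section we assume the hypotheses of Lemma~\ref{lem:covering}, and we set
\[
 x=\frac{\lambda}{ML},\qquad p=\frac x\gamma,\qquad\theta=MLp=\frac\lambda\gamma.
\]
Since $d\le ML^4\le d+L^4$, $r\ge\gamma^{-2}$, and $(1-2\gamma)(1+5\gamma)\ge1+2\gamma$, we have
\begin{equation}\label{eq:xp}
 \frac12\le rdx\le1-2\gamma,\qquad dp\le\gamma,\qquad x|U|\ge(1+\gamma)b,\qquad\theta^2\le\frac{\lambda}{L^3}.
\end{equation}

We first describe a random sequence $B_1,\dots,B_L$ of subsets of $U$, which we call a \emph{run}. For $(u,t)\in U\times[L]$, let the variables $\xi(u,t)$ be independent and uniform in $[0,1]$. Say that the pair $(u,t)$ is \emph{active}, or that $u$ is active at time $t$, if $\xi(u,t)\le p$. Put $B_t=\emptyset$ for $t\le0$. Once the sets before $B_t$ are defined, say that $u\in U$ is \emph{free at time $t$} if it has no neighbor in $B_{t-r+1}\cup\dots\cup B_{t-1}$ and no neighbor which is active at time $t$. Let $f(u,t)$ be the unconditional probability of this event, and define
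\[
 B_t=\{u\in U:\text{$u$ is free at time $t$ and $\xi(u,t)\le x/f(u,t)$}\}.
\]

\begin{claim}\label{clm:marginal}
For all $(u,t)\in U\times[L]$ we have $f(u,t)\ge\gamma$ and $\Prob(u\in B_t)=x$. Every vertex of $B_t$ is active at time $t$, the set $B_t$ is independent, and there is no edge between $B_s$ and $B_t$ when $|s-t|<r$.
\end{claim}

\begin{proof}
We use induction on $t$. By the union bound and \eqref{eq:xp},
\[
 f(u,t)\ge1-(r-1)dx-dp\ge\gamma.
\]
Hence $x/f(u,t)\le p$, so the vertices of $B_t$ are active at time $t$. The event that $u$ is free at time $t$ is independent of $\xi(u,t)$, so $\Prob(u\in B_t)=x$. The remaining statements follow from the definition of free.
\end{proof}

Let $\Gamma$ be the graph on $U\times[L]$ in which $(u,t)$ and $(u',t')$ are adjacent when $uu'\in E(H)$, and let $\Gamma^*$ be the subgraph induced by the active pairs. By induction on $t$, if $(u,t)$ is active, then the event $u\in B_t$ is determined by the ball of radius $t$ around $(u,t)$ in $\Gamma^*$ together with the values of $\xi$ on that ball. In particular,
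\begin{equation}\label{eq:local}
 \text{the event $u\in B_t$ depends only on the $\xi(u',t')$ with $\operatorname{dist}_{H[U]}(u,u')\le L$.}
\end{equation}

\begin{claim}\label{clm:variance}
There is a constant $K_0$, depending only on $L$, such that $\Var|B_t\cap P|\le K_0p|P|$ for all $P\subseteq U$ and $t\in[L]$.
\end{claim}

\begin{proof}
Let $X=|B_t\cap P|$, and for $z\in U\times[L]$ let $X_z$ be as in Theorem~\ref{thm:ES}. We have $X=X_z$ unless $z$ is active before or after the replacement of $\xi(z)$. These two possibilities are symmetric, so
\[
 \Var X\le\E\sum_{z\text{ active}}(X-X_z)^2,
\]
where activity refers to the original variables. If $z$ is active, then replacing $\xi(z)$ creates no new active pair. So $|X-X_z|$ is at most the number $Z_z$ of active pairs in $P\times\{t\}$ within distance $L$ of $z$ in $\Gamma^*$.

Let $J_u$ be the size of the ball of radius $2L$ around $(u,t)$ in $\Gamma^*$, with $J_u=0$ if $(u,t)$ is not active. The sum of $Z_z^2$ over the active pairs $z$ counts triples $(z,u,u')$ in which $u\in P$ and both $z$ and $(u',t)$ lie in this ball. Therefore $\Var X\le\sum_{u\in P}\E J_u^2$.

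Given that $(u,t)$ is active, breadth-first search shows that $J_u$ is stochastically dominated by the total size of generations $0,\dots,2L$ of a branching process with offspring distribution $\mathrm{Bin}(dL,p)$. This distribution has mean and variance at most $L$, so the second moment of that total size is at most some $K_0=K_0(L)$. Thus $\E J_u^2\le K_0p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:covering}]
Let $K=\ceiling{8rK_0/\theta^2}$, which depends only on $L$ and $\gamma$. As $|U|\ge bd\ge Kd$, we can partition $U$ into sets of size between $Kd$ and $2Kd$, which we call \emph{cells}. For $v\in V(H)$, let $S_v=N[v]\cap U$. The cells and the sets $S_v$ are the \emph{test sets}.

Take $M$ independent runs $B^i_1,\dots,B^i_L$, where $i\in[M]$. For $u\in U$, let $R_u$ be the number of pairs $(i,t)$ such that $u$ is active at time $t$ in run $i$. Let $R'_u=R_u$ if $R_u\ge2$, and $R'_u=0$ otherwise. For $v\in V(H)$ and $i\in[M]$, let
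\[
 Y_i(v)=\min\Bigl\{L,\ \sum_{t=r+1}^{L-r}|B^i_t\cap S_v|\Bigr\}.
\]

\begin{claim}\label{clm:outcome}
With positive probability, all of the following hold.
\begin{enumerate}[label=(E\arabic*)]
 \item\label{E1} $\sum_{u\in S}R'_u\le2\theta^2\max\{|S|,d\}$ for every test set $S$.
 \item\label{E2} $\sum_{i,t}\bigl||B^i_t\cap P|-x|P|\bigr|\le\theta^2|P|$ for every cell $P$.
 \item\label{E3} $\sum_iY_i(v)\ge\lambda|S_v|-3M\sqrt L$ for every $v\in V(H)$.
 \item\label{E4} For every $v\in V(H)$, there are at least $2M/L$ runs in which no vertex of $S_v$ is active at any time $t\le2r-1$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:outcome}]
We first use Theorem~\ref{thm:bernstein} to show that each individual condition fails with probability at most $2e^{-cd}$, where $c>0$ depends only on $L$ and $\gamma$. Note that $d/L^4\le M\le d$.

\smallskip\noindent\textbf{\ref{E1}:}
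The variables $R_u$ are independent and binomial with mean $\theta\le1$, and $\E R'_u\le\E(R_u(R_u-1))\le\theta^2$. Apply Theorem~\ref{thm:bernstein}, adding zero terms if $|S|<d$.

\smallskip\noindent\textbf{\ref{E2}:}
By \eqref{eq:xp}, $p|P|\ge Kdx\ge K/(2r)$. So by Claims~\ref{clm:marginal} and~\ref{clm:variance}, the expectation of the sum is at most
\[
 ML\sqrt{K_0p|P|}=\theta|P|\sqrt{\frac{K_0}{p|P|}}\le\frac{\theta^2|P|}2.
\]
The contributions of the $M$ runs are independent. Each is at most $Lx|P|\le2KL$ plus the number of active pairs in $P\times[L]$, which is binomial with mean at most $2KL$. The permitted deviation is at least $\theta^2|P|/2\ge\theta^2M/2$, so Theorem~\ref{thm:bernstein} applies.

\smallskip\noindent\textbf{\ref{E3}:}
The sum in the definition of $Y_i(v)$ has expectation $(L-2r)x|S_v|\ge Lx|S_v|-2$. It is at most the number $R$ of active pairs in $S_v\times[L]$ in run $i$, which is binomial with mean at most $L$. Hence truncation at $L$ lowers the expectation by at most $\E|R-\E R|\le\sqrt L$. It follows that $\sum_i\E Y_i(v)\ge\lambda|S_v|-2M\sqrt L$. The variables $Y_i(v)$ are independent and lie in $[0,L]$, so Theorem~\ref{thm:bernstein} applies.

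\smallskip\noindent\textbf{\ref{E4}:}
Each run has the stated property independently, with probability at least
\[
 (1-p)^{2rd}\ge e^{-4rdp}\ge e^{-4/\gamma}\ge 3/L,
\]
and Theorem~\ref{thm:bernstein} applies once more.

\smallskip
A ball of radius $L$ in $H[U]$ has at most $d^L$ vertices. By \eqref{eq:local}, each condition is therefore determined by the variables at the vertices within distance $L$ of its test set, and there are at most $2Kd^{L+1}$ such vertices. Since $\Delta(H)\le d^2$, each vertex belongs to at most $d^2+2$ test sets, so its variables affect at most $3d^L(d^2+2)$ conditions. Thus each condition is mutually independent of all but at most $6Kd^{2L+1}(d^2+2)$ others. As $d$ is large, Theorem~\ref{thm:LLL} completes the proof of the claim.
\end{proof}

Fix an outcome as in Claim~\ref{clm:outcome}. Delete every vertex $u$ with $R_u\ge2$ from all of the sets $B^i_t$, and call the resulting sets $\tilde B^i_t$. These sets are pairwise disjoint, and each $u$ has been deleted from at most $R'_u$ sets. Summing \ref{E1} and \ref{E2} over the cells gives
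\begin{equation}\label{eq:total}
 \sum_{i,t}\bigl||\tilde B^i_t|-x|U|\bigr|\le3\theta^2|U|\le\frac{3\lambda|U|}{L^3}.
\end{equation}
By \eqref{eq:xp}, a set $\tilde B^i_t$ with fewer than $b$ vertices contributes at least $\gamma x|U|/2$ to this sum. So the number of such sets is at most
\[
 \frac{6\lambda}{\gamma xL^3}=\frac{6M}{\gamma L^2}\le\frac ML.
\]
Discard every run which contains such a set. In each remaining run, shrink the first $r$ sets and the last $r$ sets to size exactly $b$. By Claim~\ref{clm:marginal}, we obtain a family $\cF$ of at most $M$ vertex disjoint properly terminated chains. Let $W$ be the set that they cover.

Since $MLx=\lambda$, inequality \eqref{eq:total} implies \ref{C1}. At most $M/L$ runs were discarded, so \ref{E4} implies \ref{C3}. For \ref{C2}, let $v\in V(H)$. The discarded runs contribute at most $M$ to the sum in \ref{E3}, and the sets which were shrunk are not counted in $Y_i(v)$. By \ref{E1} and \ref{E3},
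\[
 |W\cap S_v|\ge\lambda|S_v|-3M\sqrt L-M-2\theta^2d.
\]
By \eqref{eq:xp}, $M=\lambda/(xL)\le2r\lambda d/L$. So the three error terms add up to at most
\[
 \left(8rL^{-1/2}+2L^{-3}\right)\lambda d\le\eta\lambda d.
\]
Hence $|S_v\setminus W|\le(1-\lambda)|S_v|+\eta\lambda d\le(1-(1-\eta)\lambda)d$, which is \ref{C2}.
\end{proof}

\section{Proof of the linear case (Theorem~\ref{thm:linear})}\label{sec:linear}

Here $H$ has bounded degree, and we can place all of the vertices at once. We color $H$ at random, arrange the color classes around a circle, and order each class with the help of the edges between consecutive classes. The digraph formed by these edges is a standard tool in circular coloring (see \cite{Zhu}).

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $s=\ceiling{2\sqrt{m\log m}}$ and $q=m+s$. As $m\ge9$, we have $s\le m$. Since $\Delta(H)\le m-1$, we can partition $V(H)$ into $m$ independent sets. Process these sets in turn, and let each vertex independently choose a uniformly random color from $\mathbb Z_q$ among those not yet used on its neighbors. This gives a proper coloring whose distribution is invariant under all permutations of $\mathbb Z_q$. Also give each vertex an independent uniform label in $[0,1]$.

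Draw an arc from $u$ to $v$ if $uv\in E(H)$ and the color of $v$ is one more than the color of $u$. Call $v$ \emph{exceptional} if some directed walk with $s$ arcs ends at $v$. Such a walk uses $s+1\le q$ distinct colors, so it is a path. At most $(m-1)^s$ paths of $H$ with $s$ edges end at $v$. By the symmetry among the colors, each of them is directed toward $v$ with probability at most $1/((q-1)\cdots(q-s))$. Therefore
\begin{equation}\label{eq:exceptional}
 \Prob(v\text{ is exceptional})\le\prod_{i=1}^s\frac{m-1}{m-1+i}\le e^{-s^2/(2q)}\le\frac1m.
\end{equation}

Set $\varphi(v)=2$ if $v$ is exceptional. Otherwise, let $\varphi(v)$ be the largest label of a vertex from which there is a directed path to $v$, where $v$ itself is included. An arc from an exceptional vertex leads to an exceptional vertex, and it follows that
\begin{equation}\label{eq:monotone}
 \varphi(u)\le\varphi(v)\quad\text{whenever there is an arc from $u$ to $v$.}
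\end{equation}

For $c\in\mathbb Z_q$ and $t\in[0,1]$, let $X_c(t)$ be the number of vertices $v$ of color $c$ with $\varphi(v)\le t$. Rotating the colors does not change $\varphi$, so $F(t)=\E X_c(t)$ does not depend on $c$. The function $F$ is continuous and nondecreasing, $F(0)=0$, and $F(1)\ge(1-1/m)n/q$ by \eqref{eq:exceptional}.

The color of $v$ and the value $\varphi(v)$ depend only on the random choices made within distance $m+s$ of $v$. Hence $\Var X_c(t)=O_m(n)$. Let $\zeta=1/(7mq)$, and divide $[0,1]$ into at most $1/\zeta$ intervals on each of which $F$ increases by at most $\zeta n$. By Chebyshev's inequality, for large $n$ there is an outcome in which $|X_c(t)-F(t)|\le\zeta n$ for every $c$ and every endpoint $t$ of these intervals. By monotonicity,
\begin{equation}\label{eq:uniform}
 |X_c(t)-F(t)|\le2\zeta n\quad\text{for all $c\in\mathbb Z_q$ and $t\in[0,1]$.}
\end{equation}
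Since $F$ is continuous, at least $F(t)-2\zeta n$ vertices $v$ of each color satisfy $\varphi(v)<t$.

Order the vertices cyclically by color, and within each color by increasing $\varphi$. We claim that for every edge $uv$ of $H$, each of the two cyclic intervals strictly between $u$ and $v$ contains at least $F(1)-6\zeta n$ vertices. If the interval contains a whole color class, then this follows from \eqref{eq:uniform}. Otherwise we may assume that it runs from $u$, of color $c$, to $v$, of color $c+1$. Let $t=\min\{\varphi(u),1\}$. By \eqref{eq:monotone}, the interval contains every vertex $w$ of color $c$ with $t<\varphi(w)\le1$, and every vertex $w$ of color $c+1$ with $\varphi(w)<t$. There are at least
\[
 (F(1)-F(t)-4\zeta n)+(F(t)-2\zeta n)=F(1)-6\zeta n
\]
such vertices, as claimed. Finally, using $m\ge9$ and $q\le2m$,
\[
 F(1)-6\zeta n\ge\left(1-\frac2m\right)\frac nq\ge\frac n{q+6}\ge\frac{n}{m+4\sqrt{m\log m}}\ge k.
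\]
So any two vertices at cyclic distance at most $k$ are adjacent in $G$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Exact version}

The natural next step is to remove the error term from Theorem~\ref{thm:main}, that is, to find an absolute constant $C$ for which Conjecture~\ref{con:seymour} holds whenever $n\ge Ck$. Our chains give up about $k/r$ positions in every $k$, which cannot be afforded when $H$ is close to a disjoint union of cliques. At the other end of the range, it would be interesting to replace the bound in Theorem~\ref{thm:linear} by $k\le(1-o(1))n/m$ for every fixed $m$.

\subsection{Directed version}

Treglown \cite{Tre} raised the analogue of Conjecture~\ref{con:seymour} for digraphs of minimum semi-degree at least $\left(1-\frac1{k+1}\right)n$; see also \cite{DHLMPT}. We ask whether Theorem~\ref{thm:main} holds in this setting. Our connecting argument does not extend directly, since a repeated block would impose different constraints on the blocks before it and on those after it.

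\end{document}
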